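\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{main}{Main result}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Symmetric Markov semigroups as gradient flows]{Transportation
distances for general boundary conditions: every symmetric Markov semigroup
is a gradient flow of the entropy}
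\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a family of transportation distances and use it to show that
every symmetric sub-Markov semigroup on a finite measure space is the gradient
flow of the entropy $\int(\rho\log\rho-\rho+1)\,dm$. The distance is geodesic
and its square is jointly convex. The squared relaxed slope of the entropy is
the Fisher information, the gradient flow is unique, and the minimizing
movement scheme converges in $L^1$. No locality, curvature bound or carr\'e du
champ is assumed, so the result covers Robin, Wentzell and transmission
conditions, as well as diffusions on fractals. Conversely, symmetry is
necessary. For the Robin problem on a convex domain, the distance can be chosen
between the Figalli--Gigli and Wasserstein distances, although this problem has
no concave and upper semicontinuous Onsager operator.
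\end{abstract}

\maketitle

\section{Introduction}

Jordan, Kinderlehrer and Otto \cite{JKO,Otto} discovered that the equation
\begin{equation}\label{FP}
\partial_t\rho={\rm div}\big(\nabla\rho+\rho\nabla V\big)
\end{equation}
is the gradient flow of the relative entropy for the Wasserstein distance
$W_2$, and that it can be solved by minimizing, at each time step, the entropy
plus a squared distance. In a domain $\Omega$ this gives the no-flux boundary
condition. Figalli and Gigli \cite{FG} let $\partial\Omega$ act as a reservoir.
Their distance $Wb_2$ gives the Dirichlet condition $\rho=e^{-V}$. Morales
\cite{Morales} reached other Dirichlet data and reaction terms, and treated
Robin conditions heuristically. To do so he replaced the distance by costs that
depend on the time step.

This leaves a basic question. Which boundary conditions, and more generally
which Markov evolutions, come from the entropy and a true distance? Our goal is
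to answer it for linear equations.

Let $m$ be a finite measure on a standard Borel space $X$, and write
$\la f,g\ra=\int fg\,dm$. Let $P_t$ be a strongly continuous semigroup on
$L^2(m)$ with generator $L$. We consider two conditions:
\begin{itemize}
\item[(P1)] If $0\le f\le1$, then $0\le P_tf\le1$ and $0\le P_t^*f\le1$.
\item[(P2)] $P_t=P_t^*$.
\end{itemize}
By (P1), $P_t$ also acts on $L^1$. The evolution and the entropy are
\[
S_t\rho=1+P_t(\rho-1),\qquad E(\rho)=\int_X(\rho\log\rho-\rho+1)\,dm .
\]
If $P_t1=1$, then $S_t=P_t$. Otherwise the system exchanges mass with a
reservoir of density one. We set $\cP=\{\rho\in L^1_+:E(\rho)<\infty\}$.

Together, (P1) and (P2) say that $L$ comes from a Dirichlet form $(\cE,\cF)$;
see \cite{FOT}. For example, take $m=e^{-V}dx$ and use $\rho e^V$ as the
unknown. Then the conditions hold for \eqref{FP} with the Robin condition
\begin{equation}\label{Robin}
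-(\nabla\rho+\rho\nabla V)\cdot\nu=g\,(\rho-e^{-V})\quad\text{on }
\partial\Omega,\qquad g\ge0 .
\end{equation}
Other examples are Wentzell conditions, permeable membranes, symmetric elliptic
operators with measurable coefficients on arbitrary bounded open sets,
fractional Laplacians with constant exterior data, Brownian motion on the
Sierpi\'nski gasket, and reversible infinite particle systems.

Distances are allowed to take the value $+\infty$. We call a distance $d$ on
$\cP$ \emph{convex} if $d^2$ is jointly convex under linear interpolation. This
is the basic property of a transportation cost: two ways of moving mass can be
superposed. Some restriction of this kind is needed, since otherwise one could
allow motion only along orbits. Following De Giorgi (see \cite{AGS}), we say
that $S_t$ is a \emph{gradient flow} of $E$ for $d$ if there is an $L^1$-lower
semicontinuous $\tilde I:\cP\to[0,\infty]$ such that
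\begin{equation}\label{DG}
\cL_T(\rho):=E(\rho_T)-E(\rho_0)+\frac12\int_0^T
\Big(|\rho'|^2(t)+\tilde I(\rho_t)\Big)dt\ \ge\ 0
\end{equation}
for every Borel curve $\rho\in AC^2([0,T];(\cP,d))$ with bounded entropy, and
every orbit of $S_t$ in $\cP$ is such a curve and gives equality. Here
$|\rho'|$ is the metric derivative.

\begin{main}
Assume {\rm(P1)}. Then $S_t$ is a gradient flow of $E$ for some convex distance
if and only if {\rm(P2)} holds. In that case the distance can be chosen so that
the orbits are the only curves with equality in \eqref{DG}, and so that the
minimizing movement scheme converges to them in $L^1$.
\end{main}

The precise statements are Theorems \ref{flow} and \ref{converse}.

Earlier results of this type use Otto's Riemannian structure or an analogue of
it. They cover metric measure spaces and strongly local forms with a carr\'e du
champ, under a curvature bound or a semicontinuity assumption on the slope
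\cite{Gigli,GKO,AGS2,AES}; see also \cite{BGG,Wirth}. They also cover finite
Markov chains \cite{Maas,Mielke,CHLZ}, translation invariant jump processes
\cite{Erbar}, Dirichlet conditions \cite{FG,EM,Q}, and sticky reflection
\cite{CMS}. This approach has known limits. On the Sierpi\'nski gasket the
energy measures are singular \cite{Kusuoka}, so there is no carr\'e du champ.
For Wentzell conditions with weak boundary diffusion, no sufficiently regular
metric on $\overline\Omega$ produces the flow through its Wasserstein distance
\cite{BMRR}. For membranes and for the Dirichlet-to-Neumann evolution, the
structures found in \cite{LMPR,HPS} are generalized gradient systems rather
than distances. The necessity of symmetry was proved by Dietert \cite{Dietert}
for finite chains and $C^1$ Riemannian metrics; see also \cite{MPR}.

Now we describe the distances, assuming (P1) and (P2). Let
\[
\cC=\{\sigma>0:\ \sigma,1/\sigma\in L^\infty,\ \sigma-1\in\cF\},\qquad
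\sigma^{(n)}=(\sigma\wedge n)\vee\tfrac1n .
\]
We write $\cE(\sigma,\varphi)$ for $\cE(\sigma-1,\varphi)$, and $\cE(f)$ for
$\cE(f,f)$. The \emph{Fisher information} of $\sigma\in\cC$ is
$I(\sigma)=\cE(\sigma,\log\sigma)$. For $\sigma\in L^1_+$ we set
$I(\sigma)=\sup_nI(\sigma^{(n)})$ if every $\sigma^{(n)}$ is in $\cC$, and
$I(\sigma)=\infty$ otherwise.

A \emph{weight} is a function $\ell(\sigma)=c+\la\sigma,U\ra$ with $c\ge0$ and
$0\le U\in L^\infty$. We call $U$ its potential. A \emph{test pair}
$(\varphi,\ell)$ consists of a function $\varphi\in\cF\cap L^\infty$ and a
weight such that
\begin{equation}\label{test}
\cE(\sigma,\varphi)^2\le I(\sigma)\,\ell(\sigma)\qquad\text{for all }
\sigma\in\cC .
\end{equation}
Our distances depend on a vector space $\cV\subset\cF\cap L^\infty$ and on a
set $\cA$ of test pairs with $\varphi,U\in\cV$. We require:
\begin{itemize}
\item[(A1)] There is $0\le h\in\cV$ such that each $\varphi\in\cV$ satisfies
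$|\varphi|\le C_\varphi h$. Moreover, each $\varphi\in\cV$ is the first entry
of some pair in $\cA$.
\item[(A2)] If $\inf\rho>0$, $I(\rho)<\infty$ and $n\ge1$, there are
$(\varphi_k,\ell_k)\in\cA$ such that $\varphi_k\to\log(\rho\wedge n)$
weakly$^*$ in $L^\infty$ and $\limsup_k\ell_k(\rho)\le I(\rho)$.
\end{itemize}
The main new step is to show that such a family always exists. Set
\[
\cV_0=\{\varphi\in D(L):\varphi,L\varphi\in L^\infty\},\qquad
\cA_0=\{\text{all test pairs with }\varphi,U\in\cV_0\}.
\]
We prove in Proposition \ref{rich} that this family satisfies (A1) and (A2).

Let $\cM$ be the set of positive linear functionals on $\cV$, with pointwise
convergence. We regard densities as elements of $\cM$. The weights occurring in
$\cA$ extend continuously to $\cM$.

\medskip\noindent
\textbf{Problem 1.1 (A transportation problem for a semigroup).}
\emph{Given $\mu,\mu'\in\cM$, minimize $T\ge0$ among continuous curves
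$(\mu_t)_{t\in[0,T]}$ in $\cM$ that join $\mu$ to $\mu'$ and satisfy}
\begin{equation}\label{adm}
|\la\mu_t-\mu_s,\varphi\ra|\le\int_s^t\sqrt{\ell(\mu_r)}\,dr\qquad
\text{for all }(\varphi,\ell)\in\cA\text{ and }s<t .
\end{equation}

We denote the infimum by $W(\mu,\mu')=W_{\cA}(\mu,\mu')$. Given
$\rho_0\in\cP$ and $\tau>0$, the minimizing movement scheme is
\begin{equation}\label{scheme}
\rho_0^\tau=\rho_0,\qquad
\rho_{k+1}^\tau=\mathop{\rm argmin}_{\rho\in\cP}
\Big[E(\rho)+\frac{W^2(\rho_k^\tau,\rho)}{2\tau}\Big],\qquad
\rho^\tau(t)=\rho^\tau_{\lceil t/\tau\rceil}.
\end{equation}

Several ingredients are borrowed. Problem 1.1 is modeled on the form of the
Benamou--Brenier formula \cite{BB} used by Ambrosio, Erbar and Savar\'e
\cite{AES}. Inequality \eqref{test} is the estimate behind Kuwada's lemma
\cite{GKO,AGS2}, which we turn into a definition. The logarithmic mean enters
as in \cite{Maas,Mielke}. The uniqueness argument is Gigli's \cite{Gigli}, and
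the passage to the limit uses De Giorgi's interpolation \cite{AGS}.

The distance $W$ is of Finsler type, and we do not claim that $W_{\cA_0}$
agrees with the classical distances when these are available. For
\eqref{Robin} we give a more concrete family, whose distance lies between
$Wb_2$ and $W_2$ on convex domains (Theorem \ref{robinthm}). We also show that
no concave and upper semicontinuous Riemannian structure exists for this
problem (Proposition \ref{nogo}).

Section 2 motivates the definition. Section 3 studies Problem 1.1 and proves
the chain rule for the entropy. Section 4 contains the main theorems. Section 5
proves that $\cA_0$ satisfies (A1) and (A2). Appendix A treats the Robin
problem.

\section{Heuristics}

The arguments of this section are not used in the proofs. We denote the
logarithmic mean by
\[
\Lambda(a,b)=\frac{b-a}{\log b-\log a}=\int_0^1a^{1-s}b^s\,ds .
\]

\subsection{The boundary condition}
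Let $\omega=ge^{-V}\mathcal H^{d-1}$ on $\partial\Omega$. Otto's calculus
suggests the following squared dual norm for \eqref{Robin}:
\begin{equation}\label{otto}
K(\rho;\varphi)=\int_\Omega\rho|\nabla\varphi|^2dm
+\int_{\partial\Omega}\Lambda(1,\rho)\varphi^2d\omega .
\end{equation}
The boundary mobility depends on the trace of $\rho$. A thin layer of
negligible mass makes it as large as we wish, and then mass crosses the
boundary for free. Hence one expects the resulting distance to forget $g$ and
to produce the Dirichlet condition. The same happens whenever part of the
energy is carried by an $m$-null set. On a fractal this can be all of it.

\subsection{Test pairs}
The gradient flow property uses only two facts about $K$:
\[
\cE(\sigma,\varphi)^2\le I(\sigma)K(\sigma;\varphi),\qquad
K(\rho;\log\rho)\le I(\rho).
\]
The first says that orbits have speed at most $\sqrt I$. The second says that
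$\sqrt I$ controls the rate of change of $E$ along any curve. Neither requires
$K$ to be a quadratic form.

To obtain a convex and lower semicontinuous distance, $K$ should be concave and
upper semicontinuous in $\rho$, that is, an infimum of affine functions. We
therefore take the infimum of all weights that have the first property. A thin
layer no longer forces this infimum to be large, because its Fisher information
is huge. Condition (A2) says that the second property survives, with the
constant one.

\section{Properties of $W_{\cA}$}

In this section (P1) and (P2) hold. Add a point $\partial$ to $X$. We extend
densities by the value $1$ at $\partial$, and test functions by the value $0$.
Define a symmetric measure $J_t$ on $(X\cup\{\partial\})^2$, with no mass at
$(\partial,\partial)$, by
\[
J_t(A\times B)=t^{-1}\la1_A,P_t1_B\ra,\qquad
J_t(A\times\{\partial\})=t^{-1}\la1_A,1-P_t1\ra\qquad(A,B\subset X).
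\]
Set $\delta f(x,y)=f(y)-f(x)$ and
$\cE_t(f,\psi)=\frac12\iint\delta f\,\delta\psi\,dJ_t$. Then
\begin{equation}\label{Et}
\cE_t(\sigma,\psi)=t^{-1}\la\sigma-1,\psi-P_t\psi\ra\qquad
(\sigma\in L^1,\ \psi\in L^\infty).
\end{equation}
We use three standard facts \cite[Sections 1.3 and 1.4]{FOT}. For $f\in L^2$,
$\cE_t(f)$ increases as $t\downarrow0$ to $\cE(f)$, which is finite exactly on
$\cF$. Lipschitz functions vanishing at $0$ operate on $\cF$. Finally, if
$f\in\cF$ is bounded below, then $\cE((f-M)_+)\to0$ as $M\to\infty$.

\begin{lemma}[Fisher information]\label{fisher}
The function $I$ is convex and lower semicontinuous on $L^1_+$, and
$4\cE(\sqrt\sigma)\le I(\sigma)$. For $\sigma\in\cP$,
\begin{equation}\label{bruijn}
\int_0^tI(S_s\sigma)\,ds\le E(\sigma)-E(S_t\sigma).
\end{equation}
If $\sigma\in\cC$, equality holds and $s\mapsto I(S_s\sigma)$ is continuous on
$[0,\infty)$.
\end{lemma}

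\begin{proof}
On $\cC$ we have $I(\sigma)=\lim_{t\downarrow0}\cE_t(\sigma,\log\sigma)$. The
function $(b-a)(\log b-\log a)$ is convex, decreases under truncation, and is
at least $4(\sqrt b-\sqrt a)^2$. Hence $I$ has the corresponding three
properties on $\cC$.

Let $\cC_n=\{\sigma\in\cC:1/n\le\sigma\le n\}$. If $\sigma_k\to\sigma$ in
$\cC_n$ for the norm of $\cF$, then $\log\sigma_k$ is bounded in $\cF$ and
converges in $L^2$. So it converges weakly in $\cF$, and
$I(\sigma_k)\to I(\sigma)$. Thus, on $\cC_n$, the function $I$ is convex,
continuous for the norm of $\cF$, and at least $\cE/n$. By weak compactness in
$\cF$, its sublevel sets in $\cC_n$ are closed in $L^1$. Truncation is
continuous in $L^1$, so $I$ is lower semicontinuous on $L^1_+$. Convexity and
the bound on $\cE(\sqrt\sigma)$ extend to $L^1_+$ by truncation and lower
semicontinuity.

If $\sigma\in\cC_n$, its orbit stays in $\cC_n$, is continuous for the norm of
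$\cF$, and satisfies $\frac d{ds}E(S_s\sigma)=-I(S_s\sigma)$ for $s>0$. For
general $\sigma$, apply this to $\sigma^{(n)}$, and use
$E(\sigma^{(n)})\le E(\sigma)$ and Fatou's lemma.
\end{proof}

For the rest of the section, $\cA$ satisfies (A1) and (A2). By (A2), the
weak$^*$ closure of $\cV$ contains $\cF\cap L^\infty$, and hence all of
$L^\infty$. So $\cV$ separates the points of $L^1$. The sublevel sets of $E$
are weakly compact and metrizable. On them, convergence in $\cM$ is therefore
the same as weak convergence in $L^1$.

\begin{lemma}[The distance]\label{dist}
$(\cM,W)$ is a complete extended metric space, in which points at finite
distance are joined by a geodesic. The function $W^2$ is jointly convex and
sequentially lower semicontinuous. For $\varphi\in\cV$,
\begin{equation}\label{lip}
|\la\mu-\mu',\varphi\ra|\le C_\varphi\,W(\mu,\mu')
\Big(\sqrt{1+\la\mu,h\ra}+W(\mu,\mu')\Big).
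\end{equation}
If $\mu_t$ is absolutely continuous for $W$ and $(\varphi,\ell)\in\cA$, then
$\la\mu_t,\varphi\ra$ is absolutely continuous and
\begin{equation}\label{speed}
\Big|\frac d{dt}\la\mu_t,\varphi\ra\Big|\le|\mu'|(t)\sqrt{\ell(\mu_t)}
\qquad\text{for a.e. }t.
\end{equation}
\end{lemma}

\begin{proof}
Along a curve satisfying \eqref{adm}, let $y=1+\la\mu_t,h\ra$. By (A1), each
weight occurring in $\cA$ is at most a multiple of $y$. A pair with first entry
$h$ gives $|y'|\le C\sqrt y$. So $\sqrt y$ is Lipschitz, and \eqref{lip}
follows. Hence $W$ separates points. Reversing and concatenating curves gives
symmetry and the triangle inequality.

Suppose that a curve satisfies \eqref{adm} with integrand
$v(r)\sqrt{\ell(\mu_r)}$, where $v\ge0$ is continuous. We then say that it has
speed $v$. The change of time $\int(v+\eps)\,dr$ shows that its endpoints are
at distance at most $\int v$. Given curves $\mu^i$ on $[0,1]$ with constant
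speeds $T_i$, and a convex combination $\mu=\sum p_i\mu^i$, we have
\[
\sum p_iT_i\sqrt{\ell(\mu^i_r)}\le\Big(\sum p_iT_i^2\Big)^{1/2}
\sqrt{\ell(\mu_r)} .
\]
This proves convexity.

Next, take curves $\mu^k$ on $[0,1]$ with constant speeds $T_k\to T$ and
convergent endpoints. For each $\varphi\in\cV$, the functions
$t\mapsto\la\mu^k_t,\varphi\ra$ are uniformly bounded and uniformly Lipschitz.
Along a fixed free ultrafilter, they converge uniformly. The limits define a
curve in $\cM$ with speed $T$. This proves lower semicontinuity and the
existence of minimizers, which are geodesics. A Cauchy sequence converges in
$\cM$ by \eqref{lip}, and then for $W$ by lower semicontinuity.

Finally, let $\mu_t$ be absolutely continuous and put $w=W(\mu_s,\mu_t)$. Apply
\eqref{lip} to the potential of $\ell$ along a geodesic from $\mu_s$ to
$\mu_t$. We get $|\la\mu_t-\mu_s,\varphi\ra|\le w\sqrt{\ell(\mu_s)+Cw}$, which
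implies \eqref{speed}.
\end{proof}

Recall that the slope of $E$ at $\sigma\in\cP$ is
\[
|\partial E|(\sigma)=\limsup_{W(\sigma,\sigma')\to0}
\frac{(E(\sigma)-E(\sigma'))_+}{W(\sigma,\sigma')},
\]
where $\sigma'\in\cP$. It is zero at isolated points.

\begin{lemma}[Speed of the orbits]\label{kuwada}
Let $\sigma\in\cP$ and $\rho_t=S_t\sigma$. Then $\rho$ is absolutely
continuous, and
\[
\int_0^T|\rho'|^2dt\le E(\sigma)-E(\rho_T),\qquad
I(\sigma)\le|\partial E|^2(\sigma).
\]
\end{lemma}

\begin{proof}
If $\sigma\in\cC$, then
$\frac d{dt}\la\rho_t,\varphi\ra=-\cE(\rho_t,\varphi)$. By \eqref{test}, the
orbit has speed $\sqrt{I(\rho_t)}$. With \eqref{bruijn}, this gives
\begin{equation}\label{kuw}
W^2(\sigma,S_t\sigma)\le t\big(E(\sigma)-E(S_t\sigma)\big).
\end{equation}
Truncation and lower semicontinuity extend \eqref{kuw} to $\cP$. Applied on
subintervals, it gives absolute continuity and
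$|\rho'|^2\le-\frac d{dt}E(\rho_t)$ almost everywhere. If $I(\sigma)>0$, then
\eqref{kuw} and \eqref{bruijn} give
\[
\Big(\frac{E(\sigma)-E(\rho_t)}{W(\sigma,\rho_t)}\Big)^2\ge
\frac1t\int_0^tI(\rho_s)\,ds .
\]
The lower limit of the right side, as $t\downarrow0$, is at least $I(\sigma)$.
\end{proof}

From now on, except in Theorem \ref{converse}, $\cL_T$ is defined with $d=W$
and $\tilde I=I$.

\begin{proposition}[Chain rule]\label{chain}
Every $\rho\in AC^2([0,T];\cP)$ with bounded entropy satisfies
$\cL_T(\rho)\ge0$.
\end{proposition}

\begin{proof}
The curve is weakly continuous in $L^1$, hence Bochner integrable. We may
assume that $f=|\rho'|^2+I(\rho)$ is integrable. Set $\rho_t=S_{-t}\rho_0$ for
$t<0$ and $\rho_t=S_{t-T}\rho_T$ for $t>T$. By Lemmas \ref{fisher} and
\ref{kuwada}, $f\in L^1(\R)$. Let $k_\eps$ be a mollifier supported in
$[-\eps,\eps]$, and set
\[
\eta_t=(1-\eps)(k_\eps*\rho)_t+\eps .
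\]
This is a $C^1$ curve in $L^1$. By Jensen's inequality,
$I(\eta_t)\le k_\eps*I(\rho)<\infty$. Weights are affine and non-negative, so
\eqref{speed} and the Cauchy--Schwarz inequality give
\[
\la\dot\eta_t,\varphi\ra^2\le(k_\eps*|\rho'|^2)(t)\,\ell(\eta_t)
\qquad\text{for all }t\text{ and all }(\varphi,\ell)\in\cA .
\]
Applying (A2) to $\eta_t$, we obtain
\[
|\la\dot\eta_t,\log(\eta_t\wedge n)\ra|\le
\sqrt{(k_\eps*|\rho'|^2)(t)\,I(\eta_t)}\le\tfrac12(k_\eps*f)(t).
\]
The bracket on the left is the derivative of $\int e_n(\eta_t)\,dm$, where
$e_n(r)=\int_1^r\log(s\wedge n)\,ds$. Integrate over $[-\eps,T+\eps]$ and let
$n\to\infty$. By monotone convergence,
\[
E(\eta_{-\eps})\le E(\eta_{T+\eps})+\frac12\int_{-2\eps}^{T+2\eps}f\,dt .
\]
By convexity, $E(\eta_{T+\eps})\le E(\rho_T)$. Also, $\eta_{-\eps}\to\rho_0$ in
$L^1$. Letting $\eps\to0$ concludes the proof.
\end{proof}

\section{The gradient flow}

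\begin{theorem}\label{flow}
Assume {\rm(P1)} and {\rm(P2)}. Let $\cA=\cA_0$, or let $\cA$ be any other
family satisfying {\rm(A1)} and {\rm(A2)}. Then:
\begin{enumerate}[\rm(i)]
\item $W$ is a complete geodesic extended distance on $\cM$, and $W^2$ is
jointly convex.
\item Every $\rho\in AC^2([0,T];\cP)$ with bounded entropy satisfies
$\cL_T(\rho)\ge0$. The orbits are such curves, and equality holds if and only
if $\rho_t=S_t\rho_0$ for all $t\in[0,T]$.
\item For every $\rho_0\in\cP$, the scheme \eqref{scheme} is uniquely solvable.
As $\tau\to0$,
\[
\|\rho^\tau(t)-S_t\rho_0\|_{L^1}\to0\qquad\text{locally uniformly in }
t\in[0,\infty).
\]
\item On $\cP$, $\sqrt I$ is the $L^1$-lower semicontinuous envelope of
$|\partial E|$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{converse}
Assume {\rm(P1)}. If $S_t$ is a gradient flow of $E$ for some convex distance,
then {\rm(P2)} holds.
\end{theorem}

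\begin{remark}
Theorem \ref{converse} gives an obstruction in the setting of \cite{Morales}.
Consider \eqref{FP} on a smooth bounded domain, with smooth $V$ and smooth
positive Dirichlet data $\rho_D$. Let $\rho_\infty$ be the steady state,
$m=\rho_\infty dx$ and $w=\rho_\infty e^V$. The ratio $\rho/\rho_\infty$
evolves by a semigroup satisfying (P1), and for $u,v\in C_c^\infty(\Omega)$,
\[
\la Lu,v\ra-\la u,Lv\ra=\int_\Omega e^{-V}\nabla w\cdot(v\nabla u-u\nabla v)\,dx .
\]
So the equation is a gradient flow of the entropy relative to $\rho_\infty$,
for a convex distance, exactly when $\rho_De^V$ is constant.
\end{remark}

We first study one step of the scheme.

\begin{proposition}[One step]\label{step}
Let $\sigma\in\cP$ and $r>0$. Then $E+W^2(\sigma,\cdot)/(2r)$ has a unique
minimizer $\sigma_r$ in $\cP$. The function $w(r)=W(\sigma,\sigma_r)$ is
non-decreasing, $|\partial E|(\sigma_r)\le w(r)/r$, and
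\[
E(\sigma_\tau)+\frac{w(\tau)^2}{2\tau}+\int_0^\tau\frac{w(r)^2}{2r^2}\,dr
\le E(\sigma).
\]
\end{proposition}

\begin{proof}
Existence follows from weak compactness and Lemma \ref{dist}. Uniqueness
follows from strict convexity. Minimality and the triangle inequality give the
bound on the slope. For $r<s$, the minimal value $\phi$ satisfies
\[
w(r)^2\Big(\frac1{2r}-\frac1{2s}\Big)\le\phi(r)-\phi(s)\le
w(s)^2\Big(\frac1{2r}-\frac1{2s}\Big).
\]
Hence $w$ is monotone, $\phi$ is locally Lipschitz, and $\phi'=-w^2/(2r^2)$
almost everywhere. Integrate, and use $\phi\le E(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
The family $\cA_0$ satisfies (A1) and (A2) by Proposition \ref{rich}. Item (i)
is Lemma \ref{dist}. We will use the inequality
\begin{equation}\label{strict}
\frac{E(\sigma)+E(\sigma')}2-E\Big(\frac{\sigma+\sigma'}2\Big)\ge
\int\frac{(\sigma-\sigma')^2}{8(\sigma+\sigma')}\,dm\ge
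\frac{\|\sigma-\sigma'\|_{L^1}^2}{8\|\sigma+\sigma'\|_{L^1}} .
\end{equation}
It shows that $\sigma_j\to\sigma$ in $L^1$ whenever
$\sigma_j\rightharpoonup\sigma$ and $\limsup E(\sigma_j)\le E(\sigma)<\infty$.

\emph{Proof of }(ii). The inequality is Proposition \ref{chain}. Orbits give
equality by \eqref{bruijn} and Lemma \ref{kuwada}. Suppose $\cL_T(\rho)=0$. The
functional is additive and non-negative on subintervals, so $\cL_t(\rho)=0$ for
all $t\le T$. Let $\eta_t=(\rho_t+S_t\rho_0)/2$. By convexity of $W^2$ and $I$,
\[
0\le\cL_t(\eta)\le E(\eta_t)-\tfrac12E(\rho_t)-\tfrac12E(S_t\rho_0).
\]
By \eqref{strict}, $\rho_t=S_t\rho_0$.

\emph{Proof of }(iii). Let $t=k\tau+r$ with $0<r\le\tau$. Apply Proposition
\ref{step} to $\sigma=\rho^\tau_k$, and set
\[
\tilde\rho^\tau(t)=\sigma_r,\qquad v_\tau(t)=\frac{w(\tau)}\tau,\qquad
q_\tau(t)=\frac{w(r)}r .
\]
Summing over the steps gives
\begin{equation}\label{disc}
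E(\rho^\tau(T))+\frac12\int_0^T(v_\tau^2+q_\tau^2)\,dt\le E(\rho_0)
\qquad\text{for all }T .
\end{equation}
Both interpolants have entropy at most $E(\rho_0)$. For $s<t$,
\[
W(\rho^\tau(s),\rho^\tau(t))\le\int_s^{t+\tau}v_\tau\,dr,\qquad
W(\rho^\tau(t),\tilde\rho^\tau(t))\le2\sqrt{2\tau E(\rho_0)} .
\]
Given a sequence $\tau\to0$, extract a subsequence such that
$v_\tau\rightharpoonup v$ in $L^2(0,\infty)$ and $\rho^\tau(t)$ converges
weakly at rational times. By these bounds and \eqref{lip}, there is a curve
$\rho$, starting at $\rho_0$, such that
$\rho^\tau(t_\tau)\rightharpoonup\rho_t$ whenever $t_\tau\to t$. Also,
$\tilde\rho^\tau(t)\rightharpoonup\rho_t$.

Lower semicontinuity gives $\rho\in AC^2$ and $|\rho'|\le v$. Lemma
\ref{kuwada} gives $q_\tau^2\ge I(\tilde\rho^\tau)$, and $I$ is weakly lower
semicontinuous. By \eqref{disc} and Fatou's lemma, if $T_\tau\to T$, then
\[
E(\rho_T)\le\limsup E(\rho^\tau(T_\tau))\le
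E(\rho_0)-\frac12\int_0^T\big(|\rho'|^2+I(\rho_t)\big)dt .
\]
By (ii), $\rho_t=S_t\rho_0$ and these inequalities are equalities. Thus
$\rho^\tau(T_\tau)\to S_T\rho_0$ in $L^1$. The sequences were arbitrary, so
(iii) follows.

\emph{Proof of }(iv). By Lemmas \ref{fisher} and \ref{kuwada}, the envelope is
at least $\sqrt I$. Let $\rho_0\in\cC$. From \eqref{disc} and the equality just
proved,
\[
\limsup_{\tau\to0}\int_0^Tq_\tau^2\,dt\le\int_0^TI(S_t\rho_0)\,dt .
\]
The integrand on the right is continuous. So there are $\tau_j,t_j\to0$ with
$\limsup q_{\tau_j}^2(t_j)\le I(\rho_0)$. The densities
$\sigma_j=\tilde\rho^{\tau_j}(t_j)$ satisfy $W(\sigma_j,\rho_0)\to0$ and
$E(\sigma_j)\le E(\rho_0)$. Hence they converge to $\rho_0$ in $L^1$. Since
$|\partial E|(\sigma_j)\le q_{\tau_j}(t_j)$, the envelope is at most $\sqrt I$
on $\cC$. Truncation extends this bound to $\cP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
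Along an orbit on $[0,T]$, let $A=\int|\rho'|^2$ and
$B=\int\tilde I(\rho_t)$. Applying \eqref{DG} to $t\mapsto\rho_{at}$ gives
$E(\rho_0)-E(\rho_T)\le(aA+B/a)/2$ for all $a>0$, with equality at $a=1$. Hence
\begin{equation}\label{equi}
A=B=E(\rho_0)-E(\rho_T).
\end{equation}
Let $\mathcal D=D(L)\cap L^\infty$. Divide \eqref{equi} by $T$ and let
$T\to0$. By lower semicontinuity,
\begin{equation}\label{Itilde}
\tilde I(1+\eps u)\le-\eps\la Lu,\log(1+\eps u)\ra\qquad
\text{if }u\in\mathcal D,\ \eps\|u\|_\infty<1 .
\end{equation}
Fix $u,w\in\mathcal D$ and $p\in(0,1)$. Set $u_t=u+p(P_tw-w)$. For small
$\eps>0$,
\[
1+\eps u_t=p\,S_t(1+\eps w)+(1-p)\Big(1+\eps\frac{u-pw}{1-p}\Big)
\]
is a convex combination of an orbit and a fixed density. By convexity, its
metric derivative is at most that of the orbit. Apply \eqref{DG} to this curve,
and use \eqref{equi} and \eqref{Itilde}. Dividing by $\eps^2/2$ and letting
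$\eps\to0$, we get
\[
\|u\|_2^2-\|u_T\|_2^2\le\tfrac12\big(\|w\|_2^2-\|P_Tw\|_2^2\big)
-\int_0^T\la Lu_t,u_t\ra\,dt .
\]
Divide by $T$, let $T\to0$, and then let $p\to1$. The result is
\[
\la Lw,w\ra+\la Lu,u\ra\le2\la Lw,u\ra .
\]
Take $w=u+sv$ with $v\in\mathcal D$. Then
$s(\la Lu,v\ra-\la Lv,u\ra)+s^2\la Lv,v\ra\le0$ for all real $s$. So $L$ is
symmetric on $\mathcal D$. The resolvents map $L^\infty$ into $\mathcal D$.
Hence they are symmetric, and so is $P_t$.
\end{proof}

The distance $W_{\cA_0}$ also gives an analogue of the contraction theorem of
von Renesse and Sturm \cite{vRS}.

\begin{corollary}[Contraction]
Assume {\rm(P1)} and {\rm(P2)}. Let $W=W_{\cA_0}$ and $\kappa\in\R$. The
following are equivalent:
\begin{enumerate}[\rm(a)]
\item $I(S_t\sigma)\le e^{-2\kappa t}I(\sigma)$ for all $\sigma\in\cC$ and
$t>0$.
\item $W(S_t\sigma,S_t\sigma')\le e^{-\kappa t}W(\sigma,\sigma')$ for all
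$\sigma,\sigma'\in\cP$ and $t>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Extend $S_t$ to $\cM$ by
$\la S_t\mu,\varphi\ra=\la\mu,P_t\varphi\ra+\la1-P_t1,\varphi\ra$. We have
$\cE(\sigma,P_t\varphi)=\cE(S_t\sigma,\varphi)$. So, under (a),
$(P_t\varphi,e^{-2\kappa t}\ell\circ S_t)$ is in $\cA_0$ whenever
$(\varphi,\ell)$ is. Hence $S_t$ maps curves of speed $1$ to curves of speed
$e^{-\kappa t}$, which gives (b). Conversely, \eqref{equi} shows that
$|\rho'|^2=I(\rho)$ almost everywhere along orbits. So (b) gives
$I(S_{s+t}\sigma)\le e^{-2\kappa t}I(S_s\sigma)$ for a.e.\ $s$. Let $s\to0$ and
use Lemma \ref{fisher}.
\end{proof}

\section{Properties of test pairs}

In this section we assume only (P1) and (P2). We use Lemma \ref{fisher} and the
notation before it, but no later result. Set
\[
R_\alpha=\int_0^\infty\alpha e^{-\alpha t}P_t\,dt,\qquad
N(\sigma)=\int(\sigma+1)\,dm,\qquad
N_\alpha(\sigma)=4\la\sigma,R_\alpha1\ra+8m(X).
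\]
Then $\cV_0=R_\alpha L^\infty$ for every $\alpha>0$. Also, $N_\alpha\le8N$, and
$N_\alpha/\alpha$ is non-increasing in $\alpha$.

\begin{lemma}[Resolvent estimate]\label{res}
For $\sigma\in\cC$ and $\psi\in L^\infty$,
\begin{equation}\label{resest}
|\la\sigma-1,\psi-R_\alpha\psi\ra|\le\|\psi\|_\infty
\sqrt{2I(\sigma)N(\sigma)/\alpha}.
\end{equation}
Moreover, $N(\sigma)\le N_\alpha(\sigma)$ whenever
$4I(\sigma)\le\alpha N(\sigma)$.
\end{lemma}

\begin{proof}
Write $\delta\sigma=(\sqrt{\sigma(x)}+\sqrt{\sigma(y)})\,\delta\sqrt\sigma$.
The Cauchy--Schwarz inequality gives
\[
\cE_t(\sigma,\psi)^2\le2\,\cE_t(\sqrt\sigma)\iint\sigma(x)(\delta\psi)^2dJ_t
\le\frac2t\|\psi\|_\infty^2I(\sigma)N(\sigma).
\]
By \eqref{Et}, $|\la\sigma-1,\psi-P_t\psi\ra|\le\|\psi\|_\infty\sqrt{2tIN}$.
Averaging in $t$ gives \eqref{resest}. With $\psi=1$ on $X$, we obtain
\[
N\le\la\sigma,R_\alpha1\ra+2m(X)+\frac N2+\frac I\alpha .
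\]
This proves the last claim.
\end{proof}

\begin{lemma}[Regularization of the weight]\label{reg}
Let $(\varphi,\ell)$ be a test pair with $\varphi\in\cV_0$. For every
$\rho\in L^1_+$ and $\eps>0$, there is a pair $(\varphi,\ell')\in\cA_0$ with
$\ell'(\rho)\le\ell(\rho)+\eps$.
\end{lemma}

\begin{proof}
Write $\ell=c+\la\cdot,U\ra$ and $B=\|L\varphi\|_\infty$. For
$\beta,\gamma>0$, set
\[
\ell'(\sigma)=c+\|U-R_\gamma U\|_{L^1}+\la\sigma,R_\gamma U\ra+
\Big(\frac{4B^2}\beta+\|U\|_\infty\sqrt{\frac\beta{2\gamma}}\Big)
N_\beta(\sigma).
\]
Its potential is in $\cV_0$. Let $\sigma\in\cC$. If $4I\le\beta N$, then
$N\le N_\beta$, and \eqref{resest} with $\psi=U$ gives
$\ell(\sigma)\le\ell'(\sigma)$. Otherwise, put $\alpha=4I/N>\beta$. Since
$|\cE(\sigma,\varphi)|\le BN$, Lemma \ref{res} gives
\[
\frac{\cE(\sigma,\varphi)^2}I\le\frac{4B^2N}\alpha\le
\frac{4B^2N_\alpha}\alpha\le\frac{4B^2N_\beta}\beta\le\ell'(\sigma).
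\]
So $(\varphi,\ell')$ is a test pair. Finally, $\ell'(\rho)\to\ell(\rho)$ if we
let first $\gamma\to\infty$ and then $\beta\to\infty$.
\end{proof}

Let $\theta(u)=e^u-1-u$ and $\Theta(a,b,u)=a\theta(u)+b\theta(-u)$. Below,
$a,b>0$ and $u,\lambda\in\R$.

\begin{lemma}[Pointwise inequalities]\label{point}
We have $\Lambda(a,b)u^2\le\Theta(a,b,u)$, with equality if $b=ae^u$.
Consequently,
\begin{equation}\label{p1}
2\lambda(b-a)u\le\lambda^2(b-a)(\log b-\log a)+\Theta(a,b,u).
\end{equation}
Given $\eps,u_*>0$, there are $0<r<R$ such that
\begin{equation}\label{p2}
2\lambda(b-a)u\le4\lambda^2(\sqrt b-\sqrt a)^2+(1+\eps)\Theta(a,b,u)
\end{equation}
whenever $|u|\le u_*$ and $|\lambda|\notin[r,R]$.
\end{lemma}

\begin{proof}
By the inequality of means,
$a^{1-s}b^s\le(1-s)ae^{su}+sbe^{-(1-s)u}$, with equality if $b=ae^u$. Multiply
by $u^2$ and integrate over $s\in[0,1]$. This proves the first claim, and
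Young's inequality gives \eqref{p1}.

Let $p=2\lambda(b-a)u-4\lambda^2(\sqrt b-\sqrt a)^2$. Then
\[
p\le\tfrac14(\sqrt a+\sqrt b)^2u^2\le\tfrac12(a+b)u^2 .
\]
Since $\theta(u)\sim u^2/2$ at $0$, there is $u_0>0$ such that \eqref{p2} holds
for $|u|\le u_0$ and every $\lambda$. For $u_0\le|u|\le u_*$ we have
$\Theta\ge c(a+b)$ with $c>0$, while $p\le2|\lambda|u_*(a+b)$. This settles the
case of small $|\lambda|$. If $|\lambda|>R$ and $p>0$, then
$|\sqrt b-\sqrt a|\le u_*(\sqrt a+\sqrt b)/(2R)$. For large $R$, this forces
$\frac14(\sqrt a+\sqrt b)^2\le(1+\eps)\min(a,b)\le(1+\eps)\Lambda(a,b)$.
\end{proof}

\begin{proposition}[Existence of enough test pairs]\label{rich}
The family $\cA_0$ satisfies {\rm(A1)} and {\rm(A2)}.
\end{proposition}

\begin{proof}
Take $h=R_11$. If $\varphi=R_1\psi$, then $|\varphi|\le\|\psi\|_\infty h$ and
$\cE(\sigma,\varphi)=\la\sigma-1,\psi-R_1\psi\ra$. By \eqref{resest},
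$(\varphi,2\|\psi\|_\infty^2N)$ is a test pair. Lemma \ref{reg} now gives (A1).

To prove (A2), fix $\rho$ and $n$ as in that condition, and
$\eps\in(0,1)$. Let $\varphi=\log(\rho\wedge n)$. Define
\[
\ell_t(\sigma)=\frac12\iint\Theta\big(\sigma(x),\sigma(y),\delta\varphi\big)
\,dJ_t,\qquad
Q_t^\lambda(\sigma)=2\lambda\,\cE_t(\sigma,\varphi)-\ell_t(\sigma).
\]
Then $\ell_t$ is a weight, and $Q_t^\lambda$ is a continuous affine function on
$L^1$. We would like to have $Q_t^\lambda\le\lambda^2I$ for all $\lambda$. We
will obtain this, up to small errors, after averaging in $t$.

\emph{Step 1: the limit $t\to0$.} Suppose that $\inf\sigma>0$ and
$\sigma\le C_0\rho$ for some $C_0\ge1$. We claim that
\begin{equation}\label{limt}
\limsup_{t\to0}Q_t^\lambda(\sigma)\le\lambda^2I(\sigma)\quad(\lambda\ne0),
\qquad\limsup_{t\to0}\ell_t(\rho)\le I(\rho).
\end{equation}
We may assume $I(\sigma)<\infty$. Let $M\ge4C_0n$ and
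$f_M=(\sqrt\sigma-\sqrt M/2)_+$. If $\delta\varphi(x,y)\ne0$, then $\rho<n$ at
one of the two points, and there $\sigma\le M/4$. If also $\sigma(y)>M$, it
follows that $f_M(x)=0$ and $\sigma(y)\le4f_M(y)^2$. Thus
\[
\iint_{\{\delta\varphi\ne0\}}(\sigma(y)-M)_+\,dJ_t\le8\cE_t(f_M)\le8\cE(f_M).
\]
The right side tends to zero because $\sqrt\sigma-1\in\cF$. Therefore
\begin{equation}\label{tail}
\sup_{t>0}|\cE_t(\sigma,\varphi)-\cE_t(\sigma\wedge M,\varphi)|\to0
\qquad\text{as }M\to\infty .
\end{equation}
For $\sigma\wedge M\in\cC$, the first inequality in \eqref{limt} follows by
integrating \eqref{p1}. It passes to $\sigma$ by \eqref{tail}, because
$\ell_t(\sigma)\ge\ell_t(\sigma\wedge M)$ and $I(\sigma\wedge M)\le I(\sigma)$.

For the second, let $a'=a\wedge n$, $b'=b\wedge n$ and $u=\log(b'/a')$. Then
\[
\Theta(a,b,u)=(b-a)u-(b'-a')\Big(\frac b{b'}-\frac a{a'}\Big)\le(b-a)u .
\]
So $\ell_t(\rho)\le\cE_t(\rho,\varphi)$. For $M\ge n$, we have
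$\cE_t(\rho\wedge M,\varphi)\le\cE_t(\rho\wedge M,\log(\rho\wedge M))$, and the
right side tends to $I(\rho\wedge M)\le I(\rho)$. Now \eqref{tail}, with
$\sigma=\rho$, proves the claim.

Fix $t_0\in(0,\eps)$ such that $\ell_t(\rho)\le I(\rho)+\eps$ for $t<t_0$.
Since $\inf\rho>0$, the numbers $\ell_t(1)$ are also bounded for $t<t_0$.

\emph{Step 2: small and large $\lambda$.} Take $r$ and $R$ from Lemma
\ref{point}, with $u_*=2\|\varphi\|_\infty+1$. Integrate \eqref{p2}, and use
$4\cE_t(\sqrt\sigma)\le I(\sigma)$. For all $t>0$ and $\sigma\in\cC$,
\begin{equation}\label{outer}
Q_t^\lambda(\sigma)\le\lambda^2I(\sigma)+\eps\ell_t(\sigma)\qquad
\text{if }|\lambda|\notin[r,R].
\end{equation}

\emph{Step 3: intermediate $\lambda$.} Choose a finite set
$Z\subset\R\setminus\{0\}$ such that every $\lambda$ with $|\lambda|\in[r,R]$
is within $\eps|\lambda|$ of some $z\in Z$. Let $\Pi$ be the set of finitely
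supported probability measures on $(0,t_0)$. For $\pi\in\Pi$, we denote by
$\ell_\pi$ and $Q_\pi^z$ the averages of $\ell_t$ and $Q_t^z$. Let $\mathcal G$
be the set of continuous affine functions on $L^1$ that are at most $I$ on
$L^1_+$. By Lemma \ref{fisher} and the Hahn--Banach theorem, $I$ is their
supremum on $L^1_+$.

For an affine function $F=F(0)+\la\cdot,f\ra$, with $f\in L^\infty$, put
\[
F^+=F(0)_++\la\cdot,f_+\ra,\qquad F[\sigma,c]=cF(0)+\la\sigma,f\ra .
\]
Then $F^+$ is a weight, and $F\le F^+$ on $L^1_+$. Moreover, $F^+(\rho)$ is the
maximum of $F[\sigma,c]$ on
\[
Y=\{(\sigma,c):0\le\sigma\le\rho,\ 0\le c\le1\},
\]
which is convex and weakly compact in $L^1\times\R$. We claim that there are
$\pi\in\Pi$ and $G_z\in\mathcal G$ such that
\begin{equation}\label{inner}
\sum_{z\in Z}F_z^+(\rho)\le\eps,\qquad\text{where }F_z=Q_\pi^z-z^2G_z .
\end{equation}

We use the minimax theorem \cite{Fan} in the following form. Let a real
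function on a product of two convex sets be affine in each variable. Suppose
the first set is compact, and the function is continuous in the first variable.
Then the maximum in the first variable commutes with the infimum in the second.
Hence it is enough to show that, for fixed points $(\sigma_z,c_z)\in Y$,
\begin{equation}\label{minimax}
\inf_{\pi,(G_z)}\ \sum_{z\in Z}F_z[\sigma_z,c_z]\le0 .
\end{equation}
Let $s\in(0,1)$ and $\sigma_z'=(\sigma_z+s)/(c_z+s)$. Then
\[
F_z[\sigma_z,c_z]=(c_z+s)F_z(\sigma_z')-sF_z(1).
\]
Since $G_z(1)\le I(1)=0$, we have $-F_z(1)\le\ell_\pi(1)\le C$, with $C$
independent of $s$, $\pi$ and $G_z$. Step 1 applies to each $\sigma_z'$. So
there is $t<t_0$ such that $Q_t^z(\sigma_z')\le z^2I(\sigma_z')+s$ for every
$z\in Z$. Let $\pi$ be the unit mass at $t$. Then choose $G_z$ so that
$F_z(\sigma_z')\le2s$. This is possible whether $I(\sigma'_z)$ is finite or
infinite. Each term in \eqref{minimax} is now at most $(4+C)s$. Since $s$ is
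arbitrary, \eqref{inner} follows.

\emph{Step 4: conclusion.} With $\pi$ and $F_z$ as in \eqref{inner}, define
\[
\psi=\int\Big(\frac1t\int_0^tP_s\varphi\,ds\Big)d\pi(t),\qquad
\ell=(1+\eps)\ell_\pi+\sum_{z\in Z}F_z^+ .
\]
We have $L\psi=\int t^{-1}(P_t\varphi-\varphi)\,d\pi$. So $\psi\in\cV_0$, and
$\cE(\sigma,\psi)=\int\cE_t(\sigma,\varphi)\,d\pi$ by \eqref{Et}. Let
$\sigma\in\cC$. From \eqref{outer} and $Q^z_\pi\le z^2I+F_z^+$, we get
\begin{equation}\label{all}
2\lambda\,\cE(\sigma,\psi)-\lambda^2I(\sigma)\le\ell(\sigma)\qquad
\text{if }\lambda\in Z\text{ or }|\lambda|\notin[r,R].
\end{equation}
If $I(\sigma)=0$, this forces $\cE(\sigma,\psi)=0$. Otherwise, let
$\lambda_*=\cE(\sigma,\psi)/I(\sigma)$. The left side of \eqref{all} equals
$(\lambda_*^2-(\lambda-\lambda_*)^2)I(\sigma)$, and some admissible $\lambda$
is within $\eps|\lambda_*|$ of $\lambda_*$. In both cases,
\[
(1-\eps^2)\,\cE(\sigma,\psi)^2\le I(\sigma)\ell(\sigma).
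\]
Thus $(\psi,\ell/(1-\eps^2))$ is a test pair. By Lemma \ref{reg}, there is
$(\psi,\ell')\in\cA_0$ with
\[
\ell'(\rho)\le\frac{(1+\eps)(I(\rho)+\eps)+\eps}{1-\eps^2}+\eps .
\]
Finally, $\|\psi\|_\infty\le\|\varphi\|_\infty$, and $\psi\to\varphi$ in $L^2$
as $\eps\to0$. This proves (A2).
\end{proof}

\appendix
\section{The Robin problem}

Let $\Omega\subset\R^d$ be a bounded $C^2$ domain, let $V$ be Lipschitz on
$\R^d$, and let $0\le g\in C(\partial\Omega)$. Put $m=e^{-V}dx$ on $\Omega$ and
$\omega=ge^{-V}\mathcal H^{d-1}$ on $\partial\Omega$. In terms of densities
with respect to $m$, the problem \eqref{FP}--\eqref{Robin} is the flow $S_t$ of
\[
\cE(u,v)=\int_\Omega\nabla u\cdot\nabla v\,dm+\int_{\partial\Omega}uv\,d\omega,
\qquad\cF=H^1(\Omega).
\]
If $\inf\sigma>0$ and $I(\sigma)<\infty$, then $\sqrt\sigma\in H^1(\Omega)$ and
\[
I(\sigma)=\int_\Omega\frac{|\nabla\sigma|^2}\sigma\,dm+
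\int_{\partial\Omega}(\sigma-1)\log\sigma\,d\omega .
\]
Let $\cV=C^\infty(\overline\Omega)$, so that $\cM$ is the set of finite
non-negative measures on $\overline\Omega$. Let $\cA_g$ consist of the test
pairs with $\varphi,U\in\cV$ and $U\ge|\nabla\varphi|^2$.

\begin{theorem}\label{robinthm}
The family $\cA_g$ satisfies {\rm(A1)} and {\rm(A2)}. Hence Theorem \ref{flow}
holds for $W=W_{\cA_g}$. Moreover,
$Wb_2(\mu|_\Omega,\mu'|_\Omega)\le W(\mu,\mu')$. If $\Omega$ is convex and
$\mu,\mu'$ have the same mass, then $W(\mu,\mu')\le W_2(\mu,\mu')$, with
equality when $g=0$.
\end{theorem}

\begin{proof}
Let $K$ be as in \eqref{otto}. Fix $\rho$ with $\inf\rho>0$ and
$I(\rho)<\infty$.

\emph{Step 1.} We claim that, for every $\varphi\in\cV$,
\begin{equation}\label{infK}
\inf\{\ell(\rho):(\varphi,\ell)\in\cA_g\}\le K(\rho;\varphi).
\end{equation}
This gives (A1), with $h=1$. For $u\in C(\partial\Omega)$, put
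$a=\varphi^2\theta(u)/u^2$ and $b=\varphi^2\theta(-u)/u^2$. The
Cauchy--Schwarz inequality and Lemma \ref{point} give, for $\sigma\in\cC$,
\begin{equation}\label{Ku}
\cE(\sigma,\varphi)^2\le I(\sigma)K_u(\sigma),\qquad
K_u(\sigma)=\int_\Omega\sigma|\nabla\varphi|^2dm+
\int_{\partial\Omega}(a+b\sigma)\,d\omega .
\end{equation}
For $u=\log(\rho\wedge M)$ with $M\ge1$, the function $a+b\rho$ equals
$\Lambda(1,\rho)\varphi^2$ where $\rho\le M$, and is at most $\rho\varphi^2$
elsewhere. Approximating this $u$ boundedly by continuous functions, we see
that $\inf_uK_u(\rho)\le K(\rho;\varphi)$. Now fix a continuous $u$.

For small $\eta>0$, define the weights
\[
B^b_\eta(\sigma)=\frac1\eta\int_0^\eta\!\!\int_{\partial\Omega}
\sigma(y-s\nu(y))\,b(y)\,d\omega\,ds,\qquad
M_\eta(\sigma)=\int_{\{{\rm dist}(\cdot,\partial\Omega)\le\eta\}}\sigma\,dm,
\]
and $H_\eta=\omega(\partial\Omega)+B^1_\eta$. Their potentials are bounded and
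upper semicontinuous. Integration along the normals gives
\begin{equation}\label{trace}
\Big|B_\eta^b(\sigma)-\int_{\partial\Omega}b\sigma\,d\omega\Big|\le
C\|b\|_\infty\sqrt{I(\sigma)M_\eta(\sigma)} .
\end{equation}
Let $\eps\in(0,1)$ and $\sigma\in\cC$. Below, $C$ does not depend on $\eps$,
$\eta$ or $\sigma$. If $\eps^2I\le H_\eta$, then
$\sqrt{IM_\eta}\le\eps H_\eta+\eps^{-3}M_\eta$, and we use \eqref{Ku} and
\eqref{trace}. If $\eps^2I>H_\eta$, then \eqref{trace} with $b=1$ gives
\[
\Big|\int_{\partial\Omega}(\sigma-1)\varphi\,d\omega\Big|\le
C\big(H_\eta+\sqrt{IM_\eta}\big)\le
C\sqrt I\big(\eps\sqrt{H_\eta}+\sqrt{M_\eta}\big),
\]
and we bound the interior part of $\cE(\sigma,\varphi)$ by the Cauchy--Schwarz
inequality. In both cases, \eqref{test} holds with
\[
\ell(\sigma)=(1+\eps)\int_\Omega\sigma|\nabla\varphi|^2dm+
\int_{\partial\Omega}a\,d\omega+B_\eta^b(\sigma)+C\eps H_\eta(\sigma)+
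C\eps^{-3}M_\eta(\sigma).
\]
By \eqref{trace}, $\ell(\rho)\to K_u(\rho)$ as first $\eta\to0$ and then
$\eps\to0$. Approximating the potential from above by smooth functions proves
\eqref{infK}.

\emph{Step 2.} Extend $\rho$ to $\R^d$, keeping a positive lower bound and
$\sqrt\rho\in H^1_{loc}$. Let $\zeta_k$ be even mollifiers supported in
$B_{1/k}$. Set $\rho_k=\rho*\zeta_k$ and
$\varphi_k=\log(\rho_k\wedge n)*\zeta_k$. Two applications of Jensen's
inequality give
\[
\int_\Omega\rho|\nabla\varphi_k|^2e^{-V}dx\le
e^{C/k}\int_{\Omega+B_{1/k}}\frac{|\nabla\rho_k|^2}{\rho_k}e^{-V}dx\le
e^{2C/k}\int_{\Omega+B_{2/k}}\frac{|\nabla\rho|^2}\rho e^{-V}dx .
\]
So $\varphi_k$ is bounded in $H^1(\Omega)\cap L^\infty$. It converges to
$\log(\rho\wedge n)$ in $L^2(\Omega)$ and, by compactness of the trace, in
$L^2(\omega)$. Since $\Lambda(1,\rho)\in L^1(\omega)$, we obtain
$\limsup K(\rho;\varphi_k)\le I(\rho)$. With \eqref{infK}, this proves (A2).

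\emph{Step 3.} If $\Omega$ is convex, a unit speed $W_2$ geodesic stays in
$\overline\Omega$. It satisfies \eqref{adm}, because $U\ge|\nabla\varphi|^2$.
Thus $W\le W_2$.

For $\varphi\in C_c^\infty(\Omega)$, the pair
$(\varphi,\la\cdot,|\nabla\varphi|^2\ra)$ is in $\cA_g$. By the Riesz
representation theorem, as in the proof of \cite[Theorem 8.3.1]{AGS}, any curve
satisfying \eqref{adm} solves $\partial_t\mu+{\rm div}(v\mu)=0$ in $\Omega$,
with $\int_0^T\|v_t\|^2_{L^2(\mu_t)}dt\le T$. By \cite[Theorem 1.2]{EM}, such a
curve has $Wb_2$ speed at most $\|v_t\|_{L^2(\mu_t)}$. Hence $Wb_2\le W$. If
$g=0$, these pairs are in $\cA_g$ for every $\varphi\in\cV$. The continuity
equation then holds in $\R^d$, and the Benamou--Brenier formula gives
$W_2\le W$.
\end{proof}

Finally, we show that the quadratic structure of \eqref{otto} cannot be kept by
choosing a different mobility, even a non-local one.

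\begin{proposition}[No Riemannian structure]\label{nogo}
Let $g\not\equiv0$. There is no family of non-negative symmetric bilinear forms
$K_\sigma$ on $C^\infty(\overline\Omega)$, indexed by the positive
$\sigma\in C^\infty(\overline\Omega)$, such that, for every $\varphi$:
\begin{enumerate}[\rm(a)]
\item $K_\sigma(\log\sigma,\varphi)=\cE(\sigma,\varphi)$;
\item $\sigma\mapsto K_\sigma(\varphi,\varphi)$ is concave and upper
semicontinuous in $L^1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose there is one. Let $c=\log2$ and $\omega_0=\omega(\partial\Omega)>0$.
Take $\varphi\in C_c^\infty(\Omega)$ and $\sigma=\frac12e^\varphi$. Concavity
and non-negativity along the ray through $\sigma$, together with (a), give
\[
K_\sigma(\varphi,\varphi)\ge\tfrac12K_{e^\varphi}(\varphi,\varphi)
=\int_\Omega\sigma|\nabla\varphi|^2dm=K_\sigma(\varphi-c,\varphi).
\]
Hence $K_\sigma(1,\varphi)\ge0$. By (a) again,
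$K_\sigma(\varphi-c,1)=-\omega_0/2$. So $K_\sigma(1,1)\ge\omega_0/(2c)$.
Densities of this form approximate the constant $1/4$ in $L^1$. But (a) gives
$K_{1/4}(1,1)=3\omega_0/(8c)$. This contradicts upper semicontinuity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AES} L. Ambrosio, M. Erbar and G. Savar\'e, \emph{Optimal transport,
Cheeger energies and contractivity of dynamic transport distances in extended
spaces}, Nonlinear Anal. 137 (2016), 77--134.

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in
metric spaces and in the space of probability measures}, 2nd ed.,
Birkh\"auser, 2008.

\bibitem{AGS2} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Calculus and heat
flow in metric measure spaces and applications to spaces with Ricci bounds from
below}, Invent. Math. 195 (2014), 289--391.

\bibitem{BB} J.-D. Benamou and Y. Brenier, \emph{A computational fluid
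mechanics solution to the Monge--Kantorovich mass transfer problem}, Numer.
Math. 84 (2000), 375--393.

\bibitem{BGG} F. Bolley, I. Gentil and A. Guillin, \emph{Dimensional
contraction via Markov transportation distance}, arXiv:1304.1929.

\bibitem{BMRR} M. Bormann, L. Monsaingeon, D. R. M. Renger and M. von Renesse,
\emph{A gradient flow that is none: heat flow with Wentzell boundary
conditions}, arXiv:2506.22093.

\bibitem{CMS} J.-B. Casteras, L. Monsaingeon and F. Santambrogio,
\emph{Sticky-reflecting diffusion as a Wasserstein gradient flow},
arXiv:2401.16842.

\bibitem{CHLZ} S.-N. Chow, W. Huang, Y. Li and H. Zhou, \emph{Fokker--Planck
equations for a free energy functional or Markov process on a graph}, Arch.
Ration. Mech. Anal. 203 (2012), 969--1008.

\bibitem{Dietert} H. Dietert, \emph{Characterisation of gradient flows on
finite state Markov chains}, arXiv:1405.2552.

\bibitem{Erbar} M. Erbar, \emph{Gradient flows of the entropy for jump
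processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. 50 (2014), 920--945.

\bibitem{EM} M. Erbar and G. Meglioli, \emph{Gradient flow for a class of
diffusion equations with Dirichlet boundary data}, arXiv:2408.05987.

\bibitem{Fan} K. Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. 39
(1953), 42--47.

\bibitem{FG} A. Figalli and N. Gigli, \emph{A new transportation distance
between non-negative measures, with applications to gradients flows with
Dirichlet boundary conditions}, J. Math. Pures Appl. 94 (2010), 107--130.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet forms and
symmetric Markov processes}, 2nd ed., de Gruyter, 2011.

\bibitem{Gigli} N. Gigli, \emph{On the heat flow on metric measure spaces:
existence, uniqueness and stability}, Calc. Var. Partial Differential Equations
39 (2010), 101--120.

\bibitem{GKO} N. Gigli, K. Kuwada and S. Ohta, \emph{Heat flow on Alexandrov
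spaces}, Comm. Pure Appl. Math. 66 (2013), 307--331.

\bibitem{HPS} G. Heinze, M. Peletier and A. Schlichting, \emph{Entropic
gradient flow structure of the Dirichlet-to-Neumann evolution via
multidimensional boundary cell problems}, arXiv:2611.37117.

\bibitem{JKO} R. Jordan, D. Kinderlehrer and F. Otto, \emph{The variational
formulation of the Fokker--Planck equation}, SIAM J. Math. Anal. 29 (1998),
1--17.

\bibitem{Kusuoka} S. Kusuoka, \emph{Dirichlet forms on fractals and products of
random matrices}, Publ. Res. Inst. Math. Sci. 25 (1989), 659--680.

\bibitem{LMPR} M. Liero, A. Mielke, M. A. Peletier and D. R. M. Renger,
\emph{On microscopic origins of generalized gradient structures}, Discrete
Contin. Dyn. Syst. Ser. S 10 (2017), 1--35.

\bibitem{Maas} J. Maas, \emph{Gradient flows of the entropy for finite Markov
chains}, J. Funct. Anal. 261 (2011), 2250--2292.

\bibitem{Mielke} A. Mielke, \emph{A gradient structure for reaction-diffusion
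systems and for energy-drift-diffusion systems}, Nonlinearity 24 (2011),
1329--1346.

\bibitem{MPR} A. Mielke, M. A. Peletier and D. R. M. Renger, \emph{On the
relation between gradient flows and the large-deviation principle, with
applications to Markov chains and diffusion}, arXiv:1312.7591.

\bibitem{Morales} J. Morales, \emph{A new family of transportation costs with
applications to reaction-diffusion and parabolic equations with boundary
conditions}, J. Math. Pures Appl. 112 (2018), 41--88.

\bibitem{Otto} F. Otto, \emph{The geometry of dissipative evolution equations:
the porous medium equation}, Comm. Partial Differential Equations 26 (2001),
101--174.

\bibitem{Q} F. Quattrocchi, \emph{Variational structures for the
Fokker--Planck equation with general Dirichlet boundary conditions},
arXiv:2403.07803.

\bibitem{vRS} M.-K. von Renesse and K.-T. Sturm, \emph{Transport inequalities,
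gradient estimates, entropy and Ricci curvature}, Comm. Pure Appl. Math. 58
(2005), 923--940.

\bibitem{Wirth} M. Wirth, \emph{A noncommutative transport metric and symmetric
quantum Markov semigroups as gradient flows of the entropy}, arXiv:1808.05419.

\end{thebibliography}

\end{document}
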